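\documentclass{amsart}
\usepackage{amssymb}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{remark}[equation]{Remark}
\newtheorem{example}[equation]{Example}
\numberwithin{equation}{section}

\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\link}{lk}
\DeclareMathOperator{\st}{st}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\sign}{sign}
\newcommand\KK{\Bbbk}
\newcommand\ZZ{\mathbb{Z}}
\newcommand\cA{\mathcal{A}}
\newcommand\cE{\mathcal{E}}
\newcommand\cK{\mathcal{K}}
\newcommand\cL{\mathcal{L}}
\newcommand\cT{\mathcal{T}}
\newcommand\cV{\mathcal{V}}
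\newcommand\ba{\mathbf{a}}
\newcommand\bb{\mathbf{b}}
\newcommand\bc{\mathbf{c}}
\newcommand\be{\mathbf{e}}
\newcommand\bm{\mathbf{m}}
\newcommand\bn{\mathbf{n}}
\newcommand\bu{\mathbf{u}}
\newcommand\std{\mathrm{std}}
\renewcommand{\setminus}{\smallsetminus}

\title[Cotangent cohomology via Koszul duality]{Cotangent Cohomology of Stanley-Reisner Rings via Koszul Duality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Ilten, Meazzini, and Petracci proved a localization formula for the cotangent cohomology $T^i$ of Stanley-Reisner rings, and described $T^3$ and $T^4$ topologically for flag complexes. We give a short proof of these results. For a flag complex, an explicit homotopy built from the Koszul dual Lie superalgebra identifies each graded piece of each $T^i$, $i\geq 1$, with a simplicial cohomology group with coefficients. The descriptions of $T^3$ and $T^4$ are then read off from brackets of length at most four. We also prove, for all $i\geq 2$, the weight bound that these authors conjectured for flag complexes.
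\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
\subsection{Background}
The cotangent cohomology modules $T^i_{S/\KK}$ of a commutative algebra $S$ over a field $\KK$ of characteristic zero \cite{andre} control the deformations of $\Spec S$. They are usually hard to compute, but for monomial rings one may hope for a combinatorial answer.

Let $\cK$ be a simplicial complex on a finite set $\cV$, and put $R=\KK[x_v\mid v\in\cV]$. The Stanley-Reisner ring of $\cK$ is $S=R/I$, where $I$ is spanned by the monomials whose support is not a face. The modules $T^i(\cK)=T^i_{S/\KK}$ are $\ZZ^\cV$-graded, and we write $T^i_\bc(\cK)$ for the piece of weight $\bc$.

Altmann and Christophersen \cite{ac} determined these pieces for $i=1,2$; see also \cite{nem} for quadratic monomial ideals and \cite{wang} for matroids. Ilten, Meazzini, and Petracci \cite{imp} took up the case $i\geq 3$. They reduced the problem to negative weights, and solved it for $i=3,4$ when $\cK$ is a \emph{flag complex}, meaning that every minimal non-face has two elements. The purpose of this paper is to derive their description from a single formula, which holds for all $i$ and has a short proof.

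\subsection{General results}
We use the notation of \cite{imp}. A weight is written $\bc=\ba-\bb$, where $\ba,\bb\in\ZZ^\cV_{\geq0}$ have disjoint supports $a,b$. The \emph{type} of $\bb$ is the list of its non-zero entries, largest first, and $|\bb|$ is their sum. The link $\link(a,\cK)$ consists of the faces $\sigma$ disjoint from $a$ with $\sigma\cup a\in\cK$. The star $\st(v,\cK)$ consists of the faces $\sigma$ with $\sigma\cup\{v\}\in\cK$.

\begin{theorem}[{Localization formula, \cite[Theorem 1.2]{imp}; see \S\ref{sec:loc}}]\label{thm:loc}
Let $\cK$ be any simplicial complex and $i\geq1$. If $a\notin\cK$, then $T^i_{\ba-\bb}(\cK)=0$. If $a\in\cK$, then
\[T^i_{\ba-\bb}(\cK)\cong T^i_{-\bb}(\link(a,\cK)).\]
\end{theorem}

\begin{proposition}[See \S\ref{sec:kt} and \S\ref{sec:one}]\label{prop:general}
Let $\cK$ be any simplicial complex.
\begin{enumerate}
\item If $i\geq 2$ and some entry of $\bb$ is at least $i$, then $T^i_{\ba-\bb}(\cK)=0$.
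\item If $i\geq1$ and $v$ is a vertex, then $T^i_{-\be_v}(\cK)\cong\widetilde H^{i-1}(|\cK|\setminus|\st(v,\cK)|)$.
\end{enumerate}
\end{proposition}

The first part is \cite[Proposition 1.3]{imp}. The second is a corrected form of \cite[Theorem 1.4]{imp}, which holds as stated for flag complexes but not in general; see Example \ref{ex:counter}.

\subsection{Results for flag complexes}
Let $\cK$ be a flag complex. Let $L$ be the Lie superalgebra with odd generators $\xi_v$, $v\in\cV$, and relations
\[
[\xi_v,\xi_w]=0\qquad\text{whenever }\{v,w\}\in\cK,\text{ including }v=w.
\]
It is $\ZZ^\cV$-graded, with $\xi_v$ of multidegree $\be_v$. For a face $\sigma$, put
\[
\cL_\bb(\sigma)=L_\bb\Big/\sum_{v\in\sigma}[\xi_v,L_{\bb-\be_v}].
\]
This finite-dimensional space depends only on $\sigma\cap b$, because $L_{\bb-\be_v}=0$ for $v\notin b$.

Let $\cK_b^+$ be the subcomplex of $\cK$ induced on those vertices $v$ for which $\{v,p\}\notin\cK$ for some $p\in b$. We denote by $\widetilde H^\bullet(\cK_b^+,\cL_\bb)$ the cohomology of
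\[
L_\bb\longrightarrow\bigoplus_{\substack{\sigma\in\cK_b^+\\ \dim\sigma=0}}\cL_\bb(\sigma)\longrightarrow\bigoplus_{\substack{\sigma\in\cK_b^+\\ \dim\sigma=1}}\cL_\bb(\sigma)\longrightarrow\cdots.
\]
Here $L_\bb$ sits in degree $-1$, and the maps are the quotient maps with the usual simplicial signs.

\begin{theorem}[See \S\ref{sec:proof}]\label{thm:main}
Let $\cK$ be a flag complex and $i\geq1$. Then $T^i_0(\cK)=0$, and for every $\bb\neq0$,
\[
T^i_{-\bb}(\cK)\cong\widetilde H^{\,i-|\bb|}(\cK_b^+,\cL_\bb).
\]
\end{theorem}

\begin{proposition}[See \S\ref{sec:bounds}]\label{prop:bounds}
Let $\cK$ be a flag complex. Then $T^i_{\ba-\bb}(\cK)=0$ in each of the following cases:
\begin{enumerate}
\item $i\geq1$ and $|\bb|>i+1$;
\item $i\geq2$ and $|\bb|=i+1$;
\item $i\geq3$ and some entry of $\bb$ is at least $i-1$.
\end{enumerate}
\end{proposition}

Cases (1) and (3) are \cite[Proposition 1.5]{imp}. Case (2) is proved in \cite[\S7]{imp} for $i=3,4$ and conjectured in \cite[\S1.3]{imp} in general. It does not extend to $i=1$, as the deformation $x_1x_2=t$ shows.

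Thus $T^3$ and $T^4$ are determined by the weights $-\bb$ with $|\bb|\leq4$. For these, the coefficients can be removed by passing to the following complexes of \cite{imp}. Let $G_b$ be the graph on $b$ whose edge set $\cE_b$ consists of the pairs that are not in $\cK$.
\begin{itemize}
\item $\cK_b$ consists of the faces of $\cK_b^+$ disjoint from $b$.
\item $\cK_{u,b}$ consists of the faces of $\cK_b^+$ not containing the vertex $u$.
\item For $\#b=3$, the complex $\widehat\cK_b$ has the faces $\rho$ and $\rho\cup\{e\}$ for $\rho\in\cK_b$ and $e\in\cE_b$. It also has the faces $\rho\cup f$, where $\rho\in\cK_b$, $f\subseteq\cE_b$ is a pair of edges with common vertex $w_f$, and $\rho\cup\{w_f\}\in\cK$.
\end{itemize}

\begin{theorem}[See \S\ref{sec:top}]\label{thm:types}
Let $\cK$ be a flag complex, $i\geq1$, and $1\leq|\bb|\leq4$. Then $T^i_{-\bb}(\cK)=0$ unless $G_b$ is connected and $\bb$ is as in one of the following cases.
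\begin{enumerate}
\item For type $(1)$, $T^i_{-\bb}(\cK)\cong\widetilde H^{i-1}(\cK_b)$.
\item For type $(1,1)$, $T^i_{-\bb}(\cK)\cong\widetilde H^{i-2}(\cK_b)$.
\item For type $(1,1,1)$, $T^i_{-\bb}(\cK)\cong\widetilde H^{i-2}(\widehat\cK_b)$.
\item For type $(2,1,1)$, with $\bb=2\be_u+\be_v+\be_w$ and $\{u,v\},\{u,w\}\notin\cK$, $T^i_{-\bb}(\cK)\cong\widetilde H^{i-4}(\cK_{u,b})$.
\item For type $(1,1,1,1)$, $T^4_{-\bb}(\cK)\cong H^2(Y_b)$, where $Y_b$ is the cell complex of Definition \ref{def:Y}.
\end{enumerate}
\end{theorem}

In \cite[\S8.6]{imp} the last group is given as the dual of the cokernel of a map $\eta$. We check in \S\ref{sec:eta} that this cokernel is $H_2(Y_b)$. So Theorem \ref{thm:loc}, Proposition \ref{prop:bounds}, and Theorem \ref{thm:types} contain the whole description of $T^3$ and $T^4$ in \cite{imp}. Cases (3) and (4) are obtained there for $i=3,4$ and for $i=4$, respectively.

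\begin{example}
Let $\cK$ be a hexagon with consecutive vertices $1,\ldots,6$, and let $\bb=\be_1+\be_3+\be_5$. Then $\cK_b^+=\cK$. The space $L_\bb$ is a plane, in which the $[\xi_v,L_{\bb-\be_v}]$ for $v=1,3,5$ are three distinct lines. The complex of Theorem \ref{thm:main} is therefore $\KK^2\hookrightarrow\KK^9\twoheadrightarrow\KK^6$. Hence $T^3_{-\bb}(\cK)\cong\KK$, as in \cite[Example 1.8]{imp}, and $T^i_{-\bb}(\cK)=0$ for all other $i\geq1$.
\end{example}

\subsection{Method}
The proofs in \cite{imp} start from an arborescent resolution built on the Taylor complex. This is cut down to a ``non-splitting complex'' where possible, and the remaining weights are treated by a case analysis of generators and their boundaries.

We use neither construction. The general results need only Tate's procedure of killing cycles. For a flag complex we use the standard resolution of a Koszul algebra, which turns the derivation complex into $S\otimes L$ with differential $\sum_v x_v\otimes[\xi_v,-]$; see \cite{ggst,milles}. The main point is that each operator $[\xi_v,-]$ has a contracting homotopy which anticommutes with all the other $[\xi_w,-]$. These homotopies remove every monomial of $S$ that is not square-free, and what remains is a simplicial cochain complex.

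The homotopies are modelled on the Chevalley generators $f_v$ of a contragredient Lie superalgebra \cite{kac}; see \cite{ckv} for the relation between such algebras and partially commutative ones. In type $(1,1,1,1)$ we also use a small case of the known relation between free Lie algebras and partition lattices \cite{wachs}, which we verify directly.

\subsection*{Notation and conventions}
Unless other coefficients are shown, (co)homology is taken over $\KK$. Reduced chains $\widetilde C_\bullet$ include the empty face in degree $-1$, and $*$ denotes the join. The $\be_v$ are the standard basis of $\ZZ^\cV$. An element of $\cV$ that is not a vertex of $\cK$ can be discarded without changing $S$, and $T^i_\bc(\cK)=0$ if $\bc$ is non-zero at such an element. With this understanding, links of flag complexes are flag complexes.

\section{The localization formula}
In this section $\cK$ is an arbitrary simplicial complex.

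\subsection{Koszul-Tate resolutions}\label{sec:kt}
Let $P\to S$ be a Koszul-Tate resolution, that is, a quasi-isomorphism from a non-negatively graded differential algebra that is free as a graded commutative algebra. We always take $P$ to be $\ZZ^\cV$-graded with $P_0=R$. For any such $P$,
\[
T^i_\bc(\cK)=H^i(\Der^\bullet(P,S)_\bc),\qquad \Der^i(P,S)_\bc=\bigoplus_y S_{\mathrm{wt}(y)+\bc},
\]
where $y$ runs over the algebra generators of homological degree $i$. Up to sign, the differential is composition with that of $P$.

\begin{lemma}\label{lem:tate}
One can choose $P$ so that the weight $\bu\in\ZZ_{\geq0}^\cV$ of each generator of degree $i\geq1$ satisfies $x^\bu\in I$ and $\bu_v\leq\max(1,i-1)$ for all $v$.
\end{lemma}
\begin{proof}
We follow \cite{tate}. In degree one, use the minimal generators of $I$. Let $i\geq2$, and let $Q$ be the algebra on the generators of degree less than $i$. By induction, $Q_{i-1}$ has a finite $R$-basis whose weights $\bu$ satisfy $x^\bu\in I$ and $\bu_v\leq i-1$. A homogeneous cycle in $Q_{i-1}$ with $v$-th weight at least $i$ is therefore divisible by $x_v$. The quotient is again a cycle, since $Q_{i-2}$ is free. So the cycles in $Q_{i-1}$ are generated in weights of the required form, and we adjoin variables to kill such generators.
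\end{proof}

For this $P$, we have $\Der^i(P,S)_{\ba-\bb}=0$ if $\bb_v\geq i\geq 2$ for some $v$. This proves Proposition \ref{prop:general}(1).

\subsection{Proof of Theorem \ref{thm:loc}}\label{sec:loc}
We set $x_v=1$ for all $v\in a$; for $i=1,2$, compare \cite[Proposition 11]{ac} and \cite[Lemma 2.1]{wang}. For $\bu\in\ZZ^\cV_{\geq0}$, let $\bar\bu$ be obtained by deleting the coordinates in $a$. The vector $\bu+\bc$ is positive on $a$. Hence $S_{\bu+\bc}\neq0$ exactly when $\bar\bu-\bb\geq0$ and the union of its support with $a$ is a face. If $a\notin\cK$ this never happens, so $\Der^\bullet(P,S)_\bc=0$.

Suppose that $a\in\cK$. The substitution turns $S$ into the Stanley-Reisner ring $S'$ of $\link(a,\cK)$, and by the above it maps $S_{\bu+\bc}$ isomorphically onto $S'_{\bar\bu-\bb}$. On graded modules the substitution is exact, since it amounts to inverting the $x_v$, $v\in a$, and taking the part of weight zero in these coordinates. So it turns $P$ into a Koszul-Tate resolution $P'$ of $S'$.

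It follows that $\Der^\bullet(P',S')_{-\bb}$ is isomorphic to the subcomplex of $\Der^\bullet(P,S)_\bc$ of derivations killing the $x_v$, $v\in a$. If $\bb\neq0$, this is the whole complex. If $\bb=0$, a complement is spanned by the degree zero derivations $x^\ba x_v\,\partial/\partial x_v$, $v\in a$. These preserve $I$, so they are cocycles and do not affect the cohomology in positive degrees.\qed

\subsection{Proof of Proposition \ref{prop:general}(2)}\label{sec:one}
The argument is close to those in \cite{ac} and \cite[\S8.2]{imp}. Take $P$ as in Lemma \ref{lem:tate}. A product of at least two generators of positive degree has weight $\bu+\bu'$ with $x^\bu,x^{\bu'}\in I$. Then $S_{\bu+\bu'-\be_v}=0$, so every $R$-linear map $P_i\to S$ of weight $-\be_v$ kills such products. Therefore
\[\Der^i(P,S)_{-\be_v}=\Hom_R(P_i,S)_{-\be_v}\qquad\text{for }i\geq1.\]
Since $P_{\geq1}$ is a free resolution of $I$, we find that $T^i_{-\be_v}(\cK)$ is $\Ext_R^{i-1}(I,S)_{-\be_v}$, taken modulo $\partial/\partial x_v$ when $i=1$.

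We compute this with the Taylor resolution of $I$ \cite{bps}. Its basis in degree $j$ consists of the sets $\{f_0,\ldots,f_j\}$ of minimal non-faces, each with the square-free weight supported on $\bigcup f_k$. Such a set contributes in weight $-\be_v$ exactly when $v\in\bigcup f_k$ and $\bigcup f_k\setminus\{v\}\in\cK$. This forces every $f_k$ to contain $v$.

We thus obtain the cochain complex of the nerve of the open stars of the faces $f\setminus\{v\}$, where $f$ is a minimal non-face containing $v$. The derivation $\partial/\partial x_v$ gives the constant $0$-cochain. These open stars have union $|\cK|\setminus|\st(v,\cK)|$, and their non-empty intersections are again open stars, hence contractible. The nerve theorem \cite[Corollary 4G.3]{hatcher} completes the proof.\qed

\begin{example}\label{ex:counter}
If $\st(v,\cK)$ is an induced subcomplex, as it is for flag complexes, then its complement deformation retracts to $\cK_{\{v\}}$. This gives the formula $T^i_{-\be_v}(\cK)\cong\widetilde H^{i-1}(\cK_{\{v\}})$ of \cite[Theorem 1.4]{imp}. Without this hypothesis the formula can fail. If $\cK$ is the $1$-skeleton of a tetrahedron, then $\cK_{\{v\}}$ has no vertices. But the complement of the star consists of three open edges, so $T^1_{-\be_v}(\cK)\cong\KK^2$.
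\end{example}

\section{The Koszul dual complex}
From now on, $\cK$ is a flag complex.

\subsection{The Lie superalgebra}
Write $D_v=[\xi_v,-]$. By the relations of $L$,
\begin{equation}\label{eq:D}
D_v^2=0,\qquad D_vD_w=-D_wD_v\quad\text{if }\{v,w\}\in\cK.
\end{equation}

\begin{lemma}\label{lem:easy}
Let $\bb\in\ZZ^\cV_{\geq0}$.
\begin{enumerate}
\item If $|\bb|\geq2$, then $L_\bb=\sum_vD_vL_{\bb-\be_v}$.
\item If $G_b$ is disconnected, then $L_\bb=0$.
\item If $\#b\leq2$ and some entry of $\bb$ exceeds $1$, then $L_\bb=0$.
\end{enumerate}
\end{lemma}
\begin{proof}
The first claim holds because the $\xi_v$ generate $L$. For the second, split $b$ into two non-empty sets with no edge of $G_b$ between them. They generate commuting subalgebras. The sum of these is a subalgebra that contains $L_\bb$ but has no component of multidegree $\bb$. The third claim follows from the first, since $[\xi_v,\xi_v]=0$ and $[\xi_v,\xi_w]=D_v\xi_w=D_w\xi_v$ is killed by both $D_v$ and $D_w$.
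\end{proof}

All our homotopies come from the next lemma.

\begin{lemma}\label{lem:F}
Let $\{v,p\}\notin\cK$. There are linear maps $F_{v,p}\colon L_\bc\to L_{\bc-\be_v}$, for $\bc\neq\be_v$, such that for all $w\in\cV$ and $\ell\in L_\bc$,
\[
(F_{v,p}D_w+D_wF_{v,p})\,\ell=\delta_{vw}\,\bc_p\,\ell.
\]
\end{lemma}
\begin{proof}
Enlarge $L$ to $\KK h\oplus L$, where $h$ is even and $[h,\ell]=\bc_p\ell$ for $\ell\in L_\bc$. There is a unique odd derivation $F$ from the free Lie superalgebra on the $\xi_w$ to $\KK h\oplus L$ with $F(\xi_w)=\delta_{vw}h$. It kills the relations not involving $\xi_v$. Moreover, $F[\xi_v,\xi_w]$ is a multiple of $[h,\xi_w]$, which is zero unless $w=p$. Since $[\xi_v,\xi_p]$ is not a relation, $F$ descends to $L$. The claimed identity is the Leibniz rule $F[\xi_w,\ell]=[F\xi_w,\ell]-[\xi_w,F\ell]$.
\end{proof}

\subsection{Computing graded pieces of cotangent cohomology}\label{sec:ce}
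We need two classical facts. First, a quotient $S$ of a polynomial ring by quadratic monomials is Koszul \cite{froberg}. Second, if $S$ is Koszul with quadratic dual $S^!$, then $\Ext^j_{S^!}(\KK,\KK)$ is concentrated in internal degree $j$, and these groups form the algebra $S$ \cite[Chapter 2]{pp}.

In our case $S^!$ is the enveloping algebra of $L$, so these groups are computed by the Chevalley-Eilenberg algebra $P$ of $L$. Let $L_j$ be the span of the brackets of length $j$. Then $P$ is the free graded commutative algebra on the duals $L_{j+1}^*$, placed in homological degree $j$, with differential dual to the bracket. The homological degree of a cochain is its internal degree minus its cohomological degree. So the two facts say that $P$ is a Koszul-Tate resolution of $S$; cf.~\cite[\S3.3]{ggst}.

Hence $\Der^i(P,S)=S\otimes L_{i+1}$. A derivation with values in $S$ kills products of two elements of positive degree. Only the brackets $L_1\otimes L_{i+1}\to L_{i+2}$ therefore contribute to the differential, which up to a sign depending on $i$ is
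\[
d=\sum_{w\in\cV}x_w\otimes D_w.
\]
We conclude that $T^i_{-\bb}(\cK)=H^i(C)$, where
\begin{equation}\label{eq:C}
C=\bigoplus_{\bm}x^\bm\otimes L_{\bb+\bm}.
\end{equation}
Here $\bm\in\ZZ^\cV_{\geq0}$ runs over the vectors whose support $m$ is a face, and the summand indexed by $\bm$ has degree $|\bb|+|\bm|-1$.

\subsection{Proof of Theorem \ref{thm:main}}\label{sec:proof}
Suppose that the face $m$ contains a vertex $v$ outside $\cK_b^+$. Then $v$ is isolated in $G_{b\cup m}$, so by Lemma \ref{lem:easy} we have $L_{\bb+\bm}=0$ unless $\bb=0$ and $\bm=\be_v$. For $\bb=0$, this shows that $C$ is concentrated in degree zero. For $\bb\neq0$, which we now assume, it shows that only faces $m\in\cK_b^+$ occur in \eqref{eq:C}.

For each vertex $v$ of $\cK_b^+$, choose $p\in b$ with $\{v,p\}\notin\cK$, and set $\phi_v=F_{v,p}/\bb_p$. For $\sigma\in\cK_b^+$, let $M_\sigma=\bigoplus_{\bn\in\ZZ^\sigma}L_{\bb+\bn}$. If $v\in\sigma$ then $p\notin\sigma$, so every multidegree in $M_\sigma$ has $p$-th entry $\bb_p$. Thus $\phi_v$ and $D_v$ act on $M_\sigma$, and Lemma \ref{lem:F} gives
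\begin{equation}\label{eq:cliff}
\phi_vD_w+D_w\phi_v=\delta_{vw}\quad\text{on }M_\sigma,\qquad v\in\sigma,\ w\in\cV.
\end{equation}
Put $\be_\sigma=\sum_{v\in\sigma}\be_v$ and
\[
Z_\sigma=\{\ell\in L_{\bb+\be_\sigma}\mid D_v\ell=0\text{ for all }v\in\sigma\}.
\]

\begin{lemma}\label{lem:homotopy}
The subspace $\bigoplus_{\sigma\in\cK_b^+}x^{\be_\sigma}\otimes Z_\sigma$ is a subcomplex of $C$, and its inclusion is a quasi-isomorphism.
\end{lemma}
\begin{proof}
For a vertex $v$ of $\cK_b^+$, define $s_v\colon C\to C$ by
\[
s_v(x^\bm\otimes\ell)=\begin{cases}x^{\bm-\be_v}\otimes\phi_v\ell&\bm_v\geq2,\\0&\bm_v\leq1.\end{cases}
\]
If $\bm_v\geq2$, then $\bm+\be_w$ and $\bm+\be_w-\be_v$ have the same support for every $w$. So by \eqref{eq:cliff}, the chain map $\epsilon_v=ds_v+s_vd$ is given by
\[
\epsilon_v(x^\bm\otimes\ell)=\begin{cases}x^\bm\otimes\ell&\bm_v\geq2,\\x^\bm\otimes\phi_vD_v\ell&\bm_v=1,\\0&\bm_v=0.\end{cases}
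\]
By \eqref{eq:D} and \eqref{eq:cliff} we have $D_v\phi_vD_v=D_v$. Hence $\epsilon_v$ is idempotent, and its kernel is spanned by the $x^\bm\otimes\ell$ with $\bm_v=0$, or with $\bm_v=1$ and $D_v\ell=0$. The subspace in the statement is thus $\bigcap_v\ker\epsilon_v$.

For $w\neq v$, the map $s_w$ preserves $\ker\epsilon_v$, since $\phi_w$ anticommutes with $D_v$. So on any intersection of such kernels, $\epsilon_w$ is a null-homotopic idempotent, and passing to its kernel does not change the cohomology. Do this for one vertex $w$ after another.
\end{proof}

\begin{lemma}\label{lem:Z}
For $\sigma=\{v_1,\ldots,v_k\}\in\cK_b^+$, the map $D_\sigma=D_{v_1}\cdots D_{v_k}$ induces an isomorphism $\cL_\bb(\sigma)\to Z_\sigma$.
\end{lemma}
\begin{proof}
It suffices to show that on $M_\sigma$, for every $\tau\subseteq\sigma$,
\[
\im D_\tau=\bigcap_{v\in\tau}\ker D_v,\qquad\sum_{v\in\tau}\im D_v=\ker D_\tau.
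\]
Both inclusions from left to right follow from \eqref{eq:D}. For the others we use induction on $\tau$, the empty case being trivial. Write $D_\tau=D_vD_{\tau'}$ with $\tau'=\tau\setminus\{v\}$.

If $\ell$ is killed by all $D_w$ with $w\in\tau$, then $\ell=D_v\phi_v\ell$, and $\phi_v\ell$ is killed by all $D_w$ with $w\in\tau'$. So $\phi_v\ell\in\im D_{\tau'}$ and $\ell\in\im D_\tau$. If instead $D_\tau\ell=0$, then
\[0=\phi_vD_vD_{\tau'}\ell=D_{\tau'}\phi_vD_v\ell=D_{\tau'}(\ell-D_v\phi_v\ell).\]
So $\ell-D_v\phi_v\ell$ lies in $\sum_{w\in\tau'}\im D_w$.
\end{proof}

For $\ell\in L_\bb$ we have
\[
d(x^{\be_\sigma}\otimes D_\sigma\ell)=\sum_{w\notin\sigma,\ \sigma\cup\{w\}\in\cK_b^+}x^{\be_\sigma+\be_w}\otimes D_wD_\sigma\ell.
\]
The $D_w$ for $w$ in a face anticommute, so under the isomorphisms of Lemma \ref{lem:Z} this is the simplicial coboundary. The summand of $\sigma$ has degree $|\bb|+\dim\sigma$. Theorem \ref{thm:main} now follows from Lemma \ref{lem:homotopy}.\qed

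\begin{remark}
As in \cite[\S\S8.3--8.4]{imp}, the flag hypothesis can be weakened. Suppose only that all elements of $\cV$ are vertices, and that the minimal non-faces meeting $b$ have two elements. Define $L$ by the same relations. The map $P\to S$ of \S\ref{sec:ce} is then a quasi-isomorphism except in weights $\bu$ whose support contains a minimal non-face with at least three elements. It can be made into a resolution by adjoining generators of such weights, and for these $S_{\bu-\bb}=0$. So \eqref{eq:C} still computes $T^i_{-\bb}(\cK)$, and the proofs of Theorems \ref{thm:main} and \ref{thm:types} apply unchanged.
\end{remark}

\section{Weight bounds}\label{sec:bounds}
The complex $C$ begins with $L_\bb$ in degree $|\bb|-1$, and the cocycles there are the central elements of $L$. Centres of graded Lie algebras have been studied in their own right, see e.g.~\cite{lofwall}. For our $L$, Lemma \ref{lem:F} gives a direct argument.

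\begin{lemma}\label{lem:centre}
If $|\bb|\geq3$ and $z\in L_\bb$ is central, then $z=0$.
\end{lemma}
\begin{proof}
By Lemma \ref{lem:easy} we may assume that $G_b$ is connected with at least three vertices. Choose distinct edges $\{v,p\}$ and $\{v,w\}$ of $G_b$. On the sum of the $L_\bc$ with $\bc_p=\bb_p$, consider
\[
\Omega_+=D_vD_w+D_wD_v,\qquad\Omega_-=F_{v,p}F_{w,v}+F_{w,v}F_{v,p}.
\]
Let $H_q$ act on $L_\bc$ by the scalar $\bc_q$. Lemma \ref{lem:F} gives the commutators
\[
[F_{v,p},\Omega_+]=[H_p,D_w]=0,\qquad[F_{w,v},\Omega_+]=[H_v,D_v]=D_v.
\]
Hence $[\Omega_-,\Omega_+]=F_{v,p}D_v+D_vF_{v,p}=\bb_p$. Since $\Omega_+z=0$, we obtain
\[
\Omega_+\Omega_-^kz=-k\,\bb_p\,\Omega_-^{k-1}z\qquad(k\geq1).
\]
For large $k$, the multidegree of $\Omega_-^kz$ has a negative entry, so $\Omega_-^kz=0$. Descending induction on $k$ gives $z=0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:bounds}]
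By Theorem \ref{thm:loc} we may take $\ba=0$. In case (1), $C$ is zero in degree $i$. Case (2) is Lemma \ref{lem:centre}. In case (3) we may now assume $|\bb|\leq i$, so that $\#b\leq2$. Then $L_\bb=0$ by Lemma \ref{lem:easy}(3), and Theorem \ref{thm:main} applies.
\end{proof}

\section{Topological interpretations}\label{sec:top}
\subsection{Preliminaries}
We now prove Theorem \ref{thm:types}. By Lemma \ref{lem:easy}, $L_\bb=0$ if $G_b$ is disconnected or if $\bb$ has type $(2)$, $(3)$, $(4)$, $(2,1)$, $(3,1)$, or $(2,2)$. Theorem \ref{thm:main} gives the vanishing in all these cases. So assume that $G_b$ is connected. If $\#b\geq2$, every element of $b$ is then a vertex of $\cK_b^+$.

It is convenient to dualize. Let $A=L_\bb^*$ and $A_\sigma=\cL_\bb(\sigma)^*\subseteq A$. Thus $A_v$ is the annihilator of $D_vL_{\bb-\be_v}$, and $A_\sigma=\bigcap_{v\in\sigma\cap b}A_v$. By Theorem \ref{thm:main}, $T^i_{-\bb}(\cK)$ is dual to $H_{i-|\bb|}(\cA_\bullet)$, where
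\[
\cA_\bullet=\bigoplus_{\sigma\in\cK_b^+}\sigma\otimes A_\sigma\ \subseteq\ \widetilde C_\bullet(\cK_b^+)\otimes A.
\]
We abbreviate $\{p,q\}$ to $pq$ and $[\xi_p,\xi_q]$ to $\xi_{pq}$. We use the classical fact that the multilinear part of a free Lie superalgebra on $n$ generators has dimension $(n-1)!$.

\subsection{Types $(1)$ and $(1,1)$}
Here $L_\bb$ is spanned by $\xi_v$ or by $\xi_{vw}$, which is non-zero as $vw\notin\cK$. In type $(1)$, no face of $\cK_b^+$ meets $b$. In type $(1,1)$, $\cL_\bb(\sigma)=0$ whenever $\sigma$ meets $b$. In both cases the complex of Theorem \ref{thm:main} is the reduced cochain complex of $\cK_b$.\qed

\subsection{Type $(1,1,1)$}\label{sec:111}
Attach to each pair $pq\subseteq b$ the element $D_v\xi_{pq}$, where $v$ is the third element of $b$. In the free Lie superalgebra, the only relation among these three elements is that their sum is zero. Passing to $L$ kills those with $pq\in\cK$. Hence $A$ is the space of linear combinations of elements of $\cE_b$ with coefficient sum zero, and $A_v$ consists of those involving only edges through $v$. That is, $A_v=\KK\,\partial f$ if $v=w_f$ for a pair of edges $f$, and $A_v=0$ otherwise.

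No $w_f$ lies on an edge of $\cK$ inside $b$. So the rules
\[
\rho\otimes\alpha\longmapsto\rho*\alpha,\qquad(\rho*w_f)\otimes\partial f\longmapsto\rho*f\qquad(\rho\in\cK_b,\ \alpha\in A)
\]
define an injective chain map $\cA_\bullet\to\widetilde C_{\bullet+1}(\widehat\cK_b)$. In its cokernel the faces $\rho\cup f$ disappear and all $e\in\cE_b$ are identified. The cokernel is thus the reduced chain complex of a cone over $\cK_b$, which is acyclic. Therefore $H_{i-3}(\cA_\bullet)\cong\widetilde H_{i-2}(\widehat\cK_b)$.\qed

\subsection{Type $(2,1,1)$}
Let $\bb=2\be_u+\be_v+\be_w$. By Lemma \ref{lem:easy}, we have $L_{\bb-\be_v}=L_{\bb-\be_w}=0$ and $L_\bb=D_uL_{\bb-\be_u}$. So $\cL_\bb(\sigma)$ is zero if $u\in\sigma$ and is $L_\bb$ otherwise, whence
\[T^i_{-\bb}(\cK)\cong\widetilde H^{i-4}(\cK_{u,b})\otimes L_\bb.\]
Lemma \ref{lem:Z} gives $L_\bb\cong\cL_{\bb-\be_u}(\{u\})$. By \S\ref{sec:111}, this is $\KK$ if $uv,uw\notin\cK$, and zero otherwise.\qed

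\subsection{Type $(1,1,1,1)$}
We regard a subset $\gamma\subseteq\cE_b$ both as a graph on $b$ and as a simplex, oriented by a fixed order of $\cE_b$. Let $N$ be the simplicial complex of the disconnected graphs $\gamma$.

A connected $\gamma$ with three edges is a tree. One with four edges is a $4$-cycle or a \emph{paw}, that is, a triangle with a pendant edge. A \emph{cut} of a tree or paw is a vertex whose removal disconnects it. A \emph{cut} of a $4$-cycle is a pair of opposite vertices that belongs to $\cK$. A cut of a paw or $4$-cycle contains exactly one cut of each of its spanning trees.

\begin{definition}\label{def:Y}
The complex $Y_b$ is obtained from $\cK_b*N$ by attaching:
\begin{enumerate}[(a)]
\item a triangle $(\gamma,v)$ with boundary $\partial\gamma\subseteq N$, for each tree $\gamma$ with cut $v$;
\item a tetrahedron $w*(\gamma,v)$ bounded by $(\gamma,v)$ and $w*\partial\gamma$, for each such triangle and each vertex $w$ of $\cK_b$ with $vw\in\cK$;
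\item a tetrahedron $(\gamma,\tau)$ for each paw or $4$-cycle $\gamma$ with cut $\tau$. Its faces are the spanning trees of $\gamma$, with the cuts contained in $\tau$, and for a paw also its triangle, which is a face of $N$.
\end{enumerate}
\end{definition}

For $v\in b$, let $\cT_v$ be the span of the triangles $(\gamma,v)$.

\begin{lemma}\label{lem:four}
The reduced homology of $N$ is concentrated in degree one, and there is an identification $H_1(N)=A$ with the following properties.
\begin{enumerate}
\item The map $(\gamma,v)\mapsto[\partial\gamma]$ sends $\cT_v$ onto $A_v$. Its kernel is spanned by the boundaries, taken modulo $N$, of the paws with cut $v$.
\item Let $vw\subseteq b$ be an edge of $\cK$. If $vw$ is a cut of a $4$-cycle $\gamma$, then $A_{vw}$ is spanned by the class of the quadrilateral separating the two faces of $(\gamma,vw)$ with cut $v$ from the two with cut $w$. Otherwise $A_{vw}=0$.
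\end{enumerate}
\end{lemma}
\begin{proof}
Let $\Pi$ be the graph whose vertices are the elements of $\cE_b$ and the seven partitions of $b$ into two blocks, with an arrow $e\to\pi$ when $e$ lies in a block of $\pi$. For $b=\{p,q,r,s\}$, send the arrows from $pq$ to $pqr|s$, $pqs|r$, and $pq|rs$ to
\[
D_sD_r\xi_{pq},\qquad D_rD_s\xi_{pq},\qquad-[\xi_{rs},\xi_{pq}],
\]
respectively. By the Jacobi identity and antisymmetry, the images of the arrows at any vertex of $\Pi$ sum to zero. We get a map $H^1(\Pi)\to L_\bb$, which is onto by Lemma \ref{lem:easy}(1).

If $G_b$ is complete, this map is bijective, as the dimensions are $18-13+1$ and $3!$. Deleting the vertex $pq$ divides $H^1(\Pi)$ by three arrows, whose images span the multidegree $\bb$ part of the ideal generated by $\xi_{pq}$. So the map is bijective for every $G_b$. The arrows at $\pi_v=v\,|\,(b\setminus v)$ span $D_vL_{\bb-\be_v}$. Thus
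\[
A_\sigma=H_1(\Pi\setminus\{\pi_v\mid v\in\sigma\})\qquad\text{for faces }\sigma\subseteq b.
\]

For each partition $\pi$, let $\Delta_\pi$ be the simplex spanned by its neighbours in $\Pi$. Then $N=\bigcup_\pi\Delta_\pi$, and two of these simplices share at most one vertex. Replacing each by the cone over its vertex set gives a homotopy equivalence from $N$ to $\Pi$, with isolated vertices omitted. Moreover $N$ is connected, since any two elements of $\cE_b$ form a face. This proves the first assertion. In the same way, $A_v=H_1(N_v)$ for $N_v=\bigcup_{\pi\neq\pi_v}\Delta_\pi$.

For (1), let $B_v$ be the complex of those $\gamma$ whose restriction to $b\setminus v$ is disconnected. Then $N_v=N\cap B_v$, and the faces of $B_v$ outside $N_v$ are the trees and paws with cut $v$. The complex $B_v$ is a cone, with any edge of $G_b$ through $v$ as apex. So the boundary map $H_2(B_v,N_v)\to H_1(N_v)$ is an isomorphism, which is the claim.

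For (2), write $b=\{v,w,p,q\}$. In $\Pi\setminus\{\pi_v,\pi_w\}$, the vertex $vw$ is absent and $pq$ is absent or a leaf. The only possible cycle is therefore the one through $vp,wp,vq,wq$ in this order. It is present exactly when these four pairs lie in $\cE_b$, and in $N$ it becomes the stated quadrilateral.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:types}(5)]
We must show that $H_2(Y_b)\cong H_0(\cA_\bullet)$. Place $A$ in degree one, and choose a chain map $\widetilde C_\bullet(N)\to A$ inducing the identity on homology. Its kernel $J$ is acyclic. So the quotient $Q$ of $\widetilde C_\bullet(Y_b)$ by $\widetilde C_\bullet(\cK_b)\otimes J$ has the same homology as $\widetilde C_\bullet(Y_b)$. We have $Q_1=A=\cA_{-1}$ and
\[
Q_2=(C_0(\cK_b)\otimes A)\oplus\bigoplus_{v\in b}\cT_v.
\]
Define $\theta\colon Q_2\to\cA_0$ as the identity on the first summand and by $(\gamma,v)\mapsto v\otimes[\partial\gamma]$. This commutes with the boundary maps to $A$. By Lemma \ref{lem:four}(1), $\theta$ is onto and its kernel is spanned by the boundaries of the paws.

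The rest of $Q_3$ is spanned by $C_1(\cK_b)\otimes A$, the tetrahedra $w*(\gamma,v)$, and the tetrahedra of the $4$-cycles. By Lemma \ref{lem:four}, $\theta\partial$ maps these three parts onto the sums of the spaces $\partial\sigma\otimes A_\sigma$ over the edges $\sigma$ of $\cK_b^+$ with zero, one, and two vertices in $b$, respectively. Hence $\theta(\partial Q_3)=\partial\cA_1$, and $\theta$ induces the required isomorphism.
\end{proof}

\subsection{The map $\eta$}\label{sec:eta}
It remains to match $H_2(Y_b)$ with the cokernel in \cite[\S8.6]{imp}. Our cuts are the sets $\cap\mathfrak S$ attached there to splittings $\mathfrak S$. Order $b$. A star has one cut and a path has two; call the triangle given by the larger cut of a path \emph{non-standard}. Call a tetrahedron non-standard if one of its faces is. Omitting the non-standard cells from $Y_b$ leaves a complex $Y^\std$ with the same $3$-skeleton as the complex $\widehat\cK_b^\std$ of \cite{imp}.

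For a path $\gamma$, let $\kappa_\gamma$ be its standard triangle minus its non-standard one; this is a cycle. Attaching the non-standard triangles enlarges $H_2(Y^\std)$ to
\[K_0=\bigoplus_\gamma\KK\kappa_\gamma\oplus H_2(Y^\std).\]
Let $K_1$ be the span of the non-standard tetrahedra. Then $H_2(Y_b)$ is the cokernel of the boundary map $K_1\to K_0$, which is
\[
(\gamma,\tau)\mapsto\sum_j(-1)^j\kappa_{\gamma_j}+[\partial\gamma],\qquad(\gamma,v)*w\mapsto\kappa_\gamma+[\partial(\gamma*w)].
\]
Here $\gamma_j$, $1\leq j\leq4$, is $\gamma$ without its $j$-th edge, and the sum runs over the non-standard faces. After each basis vector is multiplied by the corresponding $\sign(\mathfrak S)$, these are the formulas defining $\eta$. Thus $T^4_{-\bb}(\cK)\cong\Hom_\KK(\coker\eta,\KK)$.

The statement in \cite{imp} also allows $G_b$ to be a triangle and an isolated vertex. In that case there are no splittings and $\widehat\cK_b^\std$ is a cone, so both sides vanish.

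\end{document}
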